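# Trees with a Long Thread Are Determined by Their Chromatic Symmetric Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stanley asked whether the chromatic symmetric function $X_T$ determines the tree $T$. We prove that it does whenever $T$ consists of two arbitrary trees joined by a path at least as long as either of them. These trees are exponentially more numerous than the caterpillars. The proof expands $X_T$ in the path basis, reads off a product of two rooted invariants, and factors it. When the two ends have equal size, the result extends to vertex-weighted trees, where the length required is best possible up to an additive constant.

## 1. Introduction

For a finite graph $G$, Stanley [16] defined the chromatic symmetric function
$$X_G=\sum_\kappa\ \prod_{v\in V(G)}x_{\kappa(v)},$$
summed over the proper colorings $\kappa:V(G)\to\{1,2,\ldots\}$. Gebhard and Sagan [6] lifted $X_G$ to noncommuting variables in order to have a deletion-contraction law, and they proposed two problems to which it might apply. The first, the $(\mathbf{3+1})$-free Conjecture, has been proved by Hikita [10]. The second, also due to Stanley, is still open.

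**Question 1.1.** *If $T$ and $T'$ are trees with $X_T=X_{T'}$, must they be isomorphic?*

Call $T$ *determined* if the answer is yes for every $T'$. This is known for trees with at most 29 vertices [9], spiders [13], caterpillars [11], trees with two vertices of degree at least three [17], and trees of diameter at most five [7]. Each of these results restricts the shape of the whole tree. Here we restrict only a part of it, which can be as small as a third of the vertices.

Given rooted trees $A,B$ and $L\ge0$, let $A\langle L\rangle B$ be the tree formed by joining the two roots by a path with $L$ new interior vertices. We call this path a *thread*, and we write $|A|$ for the number of vertices of $A$.

**Theorem 1.2.** *If $|A|,|B|\le L+1$, then $A\langle L\rangle B$ is determined.*

This is a partial result, and we have not been able to answer Question 1.1 in general. The closest earlier work is that of Wang, Yu and Zhang [17], who allow a thread of any length but require $A$ and $B$ to be spiders, and that of Crew [4], who recovers the lengths of the pendant paths of $T$ from $X_T$.

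Section 2 collects the facts we need about rooted trees. In Section 3 we pass to the path basis, where lengthening a thread becomes multiplication by a variable. Section 4 proves Theorem 1.2 and its weighted analogue, and Section 5 shows that the latter is nearly sharp. We close with some comments and questions.

## 2. Rooted trees and power sums

It costs nothing to work with *weighted* trees, in which each vertex carries a positive integer weight [14, 5]. Now $|T|$ denotes the total weight, and isomorphisms must preserve weights. A tree is *ordinary* if all its weights are 1.

Let $\Lambda=\mathbb Q[p_1,p_2,\ldots]$ be the ring of symmetric functions, graded by $\deg p_k=k$, and let $\Lambda_{<a}=\mathbb Q[p_1,\ldots,p_{a-1}]$. For a weighted forest $T$ define
$$W_T=\sum_{S\subseteq E(T)}(-1)^{|S|}\prod_{K}p_{|K|},\tag{1}$$
where $K$ runs over the components of $T\setminus S$. Stanley's power sum expansion [16, Theorem 2.5] says that $W_T=(-1)^{n-1}X_T$ for an ordinary tree on $n$ vertices. So we may use $W_T$ in place of $X_T$. For every weighted tree,
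$$W_T\in p_{|T|}+\Lambda_{<|T|}.\tag{2}$$

Let $z$ be a variable of degree 1. Define a $\Lambda$-linear map $\varepsilon:\Lambda[z]\to\Lambda$ by $\varepsilon(1)=1$ and $\varepsilon(z^k)=p_k$ for $k\ge1$.

**Definition 2.1.** Let $A$ be a rooted tree whose root has weight $r$, and let $A_1,\ldots,A_k$ be the subtrees rooted at the children of the root. Set
$$R_A=z^r M_{A_1}\cdots M_{A_k},\qquad M_A=R_A-\varepsilon(R_A).$$

Up to signs, $R_A$ is the rooted $U$-polynomial of Aliste-Prieto, de Mier and Zamora [1]. Like the congruence classes of [6], it records the size of the block containing one distinguished vertex.

**Proposition 2.2.** *The polynomial $R_A$ is obtained from the sum (1) for $A$ by giving the component $K$ of the root the factor $z^{|K|}$ instead of $p_{|K|}$. In particular, $\varepsilon(R_A)=W_A$. If $T$ is formed by joining the roots of $A$ and $B$ by an edge, then*
$$W_T=\varepsilon(M_AM_B).$$

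**Proof.** By induction, $M_{A_i}=R_{A_i}-W_{A_i}$. The two terms correspond to keeping and deleting the edge from the root to $A_i$, which proves the first statement. Rooting $T$ at the root of $A$ gives $W_T=\varepsilon(R_AM_B)$. Since $\varepsilon(M_B)=0$, we may replace $R_A$ by $M_A$. ∎

So $R_A$ lies in $\Lambda_{<|A|}[z]$, is homogeneous of degree $|A|$, and has leading term $z^{|A|}$. For ordinary trees the next lemma is [1, Theorem 9]; see also Loehr and Warrington [12]. We repeat the argument, since we need it with weights.

**Lemma 2.3.** *If $M_A=M_B$, then $A$ and $B$ are isomorphic as rooted trees.*

**Proof.** By (2), $M_A$ is $-p_{|A|}$ plus a polynomial in the other variables. So it is irreducible in $\Lambda[z]$, and it is not a multiple of $z$. Now $R_A=M_A-M_A(0)$, and Definition 2.1 gives the factorization of $R_A$ into monic irreducibles. Thus $M_A$ determines $r$ and the multiset of the $M_{A_i}$, and we are done by induction. ∎

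## 3. The path basis

Let $b_k=W_{P_k}$, where $P_k$ is the ordinary path on $k$ vertices. By (2), the $b_k$ are algebraically independent and
$$\Lambda_{<a}=\mathbb Q[b_1,\ldots,b_{a-1}].$$
Up to signs, their products form the path basis of Cho and van Willigenburg [3]. Let $t$ be another variable of degree 1, and define a $\Lambda$-linear map $\sigma:\Lambda[t]\to\Lambda$ by
$$\sigma(t^j)=b_{j+2}\qquad(j\ge0).$$

To get from $\varepsilon$ to $\sigma$, we borrow the transform that produces polynomials of the second kind in the theory of orthogonal polynomials.

**Definition 3.1.** For $f\in\Lambda[z]$ let
$$f^\flat(t)=\varepsilon\!\left(\frac{f(t)-f(z)}{t-z}\right),$$
where $\varepsilon$ treats $t$ as a scalar. For a rooted tree $A$ let $N_A=M_A^\flat=R_A^\flat$.

The map $\flat$ kills $\Lambda$. On any other polynomial it lowers the degree in the variable by one and keeps the leading coefficient. Hence it is injective on $\ker\varepsilon$, and by Lemma 2.3 the polynomial $N_A$ determines $A$. Also, $N_A$ is homogeneous of degree $|A|-1$ with leading term $t^{|A|-1}$, so
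$$N_A\in\Lambda_{<|A|}[t].\tag{3}$$

Write $A^+$ for the rooted tree obtained by attaching a new root of weight 1 to the root of $A$, and $A^{+L}$ for the result of doing this $L$ times. The interior vertices of a thread always have weight 1.

**Proposition 3.2.** *We have $N_{A^+}=tN_A$ and*
$$W_{A\langle L\rangle B}=\sigma\!\left(t^LN_AN_B\right).$$

**Proof.** Define a $\Lambda$-linear operator $J$ on $\ker\varepsilon$ by $Jf=zf-\varepsilon(zf)$, so that $JM_A=M_{A^+}$. Applying $\varepsilon$ to
$$\frac{tf(t)-zf(z)}{t-z}=t\,\frac{f(t)-f(z)}{t-z}+f(z)$$
gives $(Jf)^\flat=tf^\flat$ for $f\in\ker\varepsilon$. This proves the first assertion.

Let $y=z-p_1$, so that $y^\flat=1$. By the injectivity of $\flat$, every $f\in\ker\varepsilon$ satisfies $f=f^\flat(J)\,y$. For $f,g\in\ker\varepsilon$ we also have
$$\varepsilon(Jf\cdot g)=\varepsilon(zfg)=\varepsilon(f\cdot Jg).$$
Finally, $J^jy$ is the polynomial $M$ of the path $P_{j+1}$ rooted at an end, so $\varepsilon(y\cdot J^jy)=b_{j+2}$ by Proposition 2.2. Together these give
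$$\varepsilon(fg)=\varepsilon\big(y\cdot (f^\flat g^\flat)(J)\,y\big)=\sigma(f^\flat g^\flat).$$
Now take $f=M_{A^{+L}}$ and $g=M_B$, and apply Proposition 2.2. ∎

As an example, let $A$ be $P_3$ rooted at its center and let $B$ be a single vertex. Then $R_A=z(z-p_1)^2$, which gives $N_A=t^2-b_1t+b_2$, while $N_B=1$. So
$$W_{A\langle L\rangle B}=b_{L+4}-b_1b_{L+3}+b_2b_{L+2}.$$

The map $\sigma$ is not injective, because the $b_k$ also occur as coefficients. The next lemma limits the information that can be lost.

**Lemma 3.3.** *If $f\in\Lambda_{<a}[t]$ is nonzero and $\sigma(f)=0$, then $\deg_t f\le a-3$.*

**Proof.** Suppose the leading term of $f$ is $ct^j$ with $j\ge a-2$. Then $\sigma(f)=cb_{j+2}+c'$, where $c,c'\in\Lambda_{<j+2}$ and $c\neq0$. This is nonzero. ∎

Call a rooted tree *stemless* if it is not of the form $A^+$. Every rooted tree is $C^{+s}$ for a unique stemless $C$ and $s\ge0$.

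**Lemma 3.4.** *Let $|A|=a\ge2$. Then*
$$\frac{\partial N_A}{\partial p_{a-1}}=\begin{cases}1&\text{if $A$ is stemless,}\\0&\text{otherwise.}\end{cases}$$
*In the first case, $N_A$ is irreducible in $\Lambda[t]$ and is not a multiple of $t$.*

**Proof.** If $A=C^+$, then $N_A=tN_C$ does not involve $p_{a-1}$, by (3).

Suppose that $A$ is stemless. By homogeneity, $p_{a-1}$ can occur only linearly, and only in the constant term
$$N_A(0)=\varepsilon(R_A/z).$$
In the notation of Definition 2.1, write
$$R_A/z=z^{r-1}M_{A_1}\cdots M_{A_k}=z^{a-1}+\sum_{j=0}^{a-2}c_jz^j.$$
For $j>0$, the term $\varepsilon(c_jz^j)=c_jp_j$ is a product of two elements of positive degree, so it does not involve $p_{a-1}$. Since $A$ is stemless and $a\ge2$, either $r\ge2$ or $k\ge2$. Accordingly $c_0$ is zero or is again such a product. So $p_{a-1}$ comes only from $\varepsilon(z^{a-1})$.

Thus $N_A$ is $p_{a-1}$ plus a polynomial in the other variables, and the last sentence of the lemma follows. ∎

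We will also need the other linear terms of $N_A$. A *fringe* of $A$ is the subtree formed by a nonroot vertex and all its descendants. Let $f_j(A)$ be the number of fringes of weight $j$.

**Lemma 3.5.** *For $1\le j<|A|$, the coefficient of $p_jt^{|A|-1-j}$ in $N_A$ is $1-f_j(A)$.*

**Proof.** Put $a=|A|$ and work modulo products of two or more power sums. Only the sets $S$ with at most one edge contribute in Proposition 2.2, so
$$R_A\equiv z^a-\sum_{j=1}^{a-1}f_j(A)\,p_jz^{a-j}.$$
Now use $(z^m)^\flat=t^{m-1}+p_1t^{m-2}+\cdots+p_{m-1}$. ∎

## 4. Trees with a long thread

We must first show that a thread can be detected from $W_T$. A *branch* of $T$ is a component of $T\setminus e$ for some edge $e$. By (1), the coefficient of $p_kp_{n-k}$ in $W_T$, where $n=|T|$, is minus the number of edges whose two branches have weights $k$ and $n-k$. So $W_T$ determines the number of branches of each weight.

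**Lemma 4.1.** *Let $T=A\langle L\rangle B$ have weight $n$, and suppose that $|B|\le|A|=a\le n/2$. If $T'$ is a weighted tree with $W_{T'}=W_T$, then*
$$T'=A'\langle n-2a\rangle B'$$
*for some rooted trees $A',B'$, each of weight $a$.*

**Proof.** For each $k$ with $a\le k\le n-a$, the edges of the thread give two branches of weight $k$, one containing $A$ and one containing $B$. Every other branch of $T$ has weight less than $a$ or greater than $n-a$. So $T'$ also has exactly two branches of each weight $k$ in this range.

We show by downward induction on $k$, from $\lfloor n/2\rfloor$ to $a$, that
$$T'=U\langle n-2k\rangle V\quad\text{with}\quad |U|=|V|=k.$$

For $n$ even, the base case is given by the edge whose branches have weight $n/2$. For $n$ odd, let $U,V$ be the two branches of weight $(n-1)/2$. Any two branches of a tree are nested, are disjoint, or together cover all the vertices, so $U$ and $V$ are disjoint. What remains is one vertex of weight 1. Exactly one edge leaves each of $U$ and $V$, and both must go to this vertex because $T'$ is connected.

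Now suppose the statement holds for some $k>a$. A branch of weight $k-1$ contains neither $U$ nor $V$, so it is a fringe of one of them. A rooted tree of weight $k$ has at most one fringe $F$ of weight $k-1$, and if it has one then it equals $F^+$. Since there are two such branches, both $U$ and $V$ have this form. This completes the induction. ∎

We treat ends of equal size first.

**Theorem 4.2.** *Let $A,B$ be weighted rooted trees with $|A|=|B|\le L+2$, and let $T=A\langle L\rangle B$. Then every weighted tree $T'$ with $W_{T'}=W_T$ is isomorphic to $T$.*

**Proof.** Put $a=|A|$. By Lemma 4.1, $T'=A'\langle L\rangle B'$ with $|A'|=|B'|=a$. The polynomial
$$t^L\left(N_AN_B-N_{A'}N_{B'}\right)$$
lies in $\Lambda_{<a}[t]$ by (3), and $\sigma$ kills it by Proposition 3.2. Since $L\ge a-2$, Lemma 3.3 forces it to be zero.

It remains to recover $T$ from $t^LN_AN_B$. Extending the thread as far as possible, write $T=C\langle s\rangle D$ with $C,D$ stemless. Then
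$$t^LN_AN_B=t^sN_CN_D.$$
If $|C|=1$ then $N_C=1$. Otherwise $N_C$ is a monic irreducible different from $t$, by Lemma 3.4. The same holds for $D$. So unique factorization determines $s$ and the unordered pair $\{N_C,N_D\}$, which in turn determines $\{C,D\}$. ∎

When the ends have different sizes, Lemma 4.1 finds only the middle part of the thread. The rest will be found by differentiating.

**Proof of Theorem 1.2.** Let $T=A\langle L\rangle B$ and $T'$ be ordinary trees on $n$ vertices with $W_T=W_{T'}$. Extending the thread preserves the hypothesis, so we may assume that $A$ and $B$ are stemless. Put $a=|A|$ and $m=|B|$. By Theorem 4.2 and symmetry, we may assume that $m<a$. Since $L\ge a-1$,
$$L':=n-2a=L+m-a\ge m-1\ge0.\tag{4}$$
So Lemma 4.1 gives $T'=A'\langle L'\rangle B'$ with $|A'|=|B'|=a$. By Proposition 3.2 and Lemma 3.3,
$$\deg_t\left(t^LN_AN_B-t^{L'}N_{A'}N_{B'}\right)\le a-3,\tag{5}$$
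where the zero polynomial has degree $-\infty$.

Differentiate with respect to $p_{a-1}$. By (3) and Lemma 3.4, the first product becomes $t^LN_B$, which has leading term $t^{n-a-1}$. In the derivative of the second product, the coefficient of $t^{n-a-1}$ is the number of stemless trees among $A',B'$. Since $n-a-1>a-3$, exactly one of them is stemless, say $A'$. Therefore
$$\deg_t\left(t^LN_B-t^{L'}N_{B'}\right)\le a-3.$$

Write $(B')^{+L'}=C^{+s}$ with $C$ stemless, so that $t^{L'}N_{B'}=t^sN_C$. By (4) we have $n-a-1-m\ge a-2$, and hence
$$t^LN_B\ \text{ and }\ t^sN_C\ \text{ have the same coefficient of }\ t^{\,n-a-1-j}\ \text{ for }0\le j\le m.\tag{6}$$

We claim that $|C|\le m$. Suppose not. Then Lemma 3.5 and (6) give
$$f_j(C)=f_j(B)\quad(1\le j<m),\qquad f_m(C)=1,$$
the last equation because the coefficient with $j=m$ vanishes in $t^LN_B$. As $B$ has $m-1$ fringes, $C$ has exactly $m$ fringes with at most $m$ vertices.

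Let $F$ be the fringe of $C$ with $m$ vertices. Its vertices are the roots of $m$ such fringes, so there are no others. In particular, every childless vertex of $C$ lies in $F$. But $C$ is ordinary and stemless with $|C|\ge2$, so its root has at least two children. The subtree at each child contains a childless vertex, and only one of these subtrees meets $F$. This contradiction proves the claim.

It follows that neither polynomial in (6) has a term with $j\ge m$. So
$$t^LN_B=t^{L'}N_{B'},$$
which says that $B^{+L}\cong(B')^{+L'}$. The polynomial in (5) now equals $t^LN_B(N_A-N_{A'})$. Since $L>a-3$, it is zero, and so $A\cong A'$.

Finally, $T$ is obtained by joining the roots of $A$ and $B^{+L}$ by an edge, and $T'$ by joining those of $A'$ and $(B')^{+L'}$. Thus $T\cong T'$. ∎

The next two corollaries concern ordinary trees.

**Corollary 4.3.**

1. *A tree on $n$ vertices is determined if it contains a path with at least $n/2$ edges whose interior vertices all have degree two.*
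2. *Replacing any one edge of any tree on $k$ vertices by a path with at least $k-1$ edges gives a determined tree.*

**Proof.** In the first case the tree is $A\langle L\rangle B$ with $L+1\ge n/2$, so $|A|,|B|\le n-L-1\le L+1$. In the second, $|A|,|B|\le k-1\le L+1$. ∎

Otter [15] showed that the number $r_a$ of unlabeled rooted trees on $a$ vertices is $\alpha^{a+o(a)}$, where $\alpha=2.9557\ldots$

**Corollary 4.4.** *Theorem 4.2 applies to at least $\alpha^{2n/3+o(n)}$ nonisomorphic trees on $n$ vertices. For large $n$ this exceeds $2.05^n$.*

**Proof.** For $n\ge4$ take $a=\lfloor(n+2)/3\rfloor$ and $L=n-2a$, so that $a\le L+2$. If $|A|=|B|=a$, then $A$ and $B$ are the only branches of $A\langle L\rangle B$ with $a$ vertices. So different unordered pairs give nonisomorphic trees, and there are at least $r_a^2/2$ pairs. ∎

For comparison, the number of caterpillars on $n$ vertices is asymptotic to $2^{n-4}$ [8].

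## 5. The length of the thread

For weighted trees, the thread in Theorem 4.2 cannot be made much shorter.

**Proposition 5.1.** *For every $L\ge0$ there are nonisomorphic weighted trees $T=A\langle L\rangle B$ and $T'$ with $W_T=W_{T'}$ and $|A|=|B|=L+6$.*

**Proof.** Describe a weighted path by its sequence of weights, writing $1^k$ for $k$ consecutive ones. Put $m=L+1$ and let
$$G=(1^{m+1},2,\ 1^{m+1},2,\ 1^{m+1},2).$$
Let $e$ and $e'$ be the edges following the first and second vertices of weight 2. The forests $G\setminus e$ and $G\setminus e'$ are isomorphic.

Equation (1) gives $W_G=W_{G/e}-W_{G\setminus e}$, where contraction adds the weights of the two ends of $e$, and likewise for $e'$. So the trees
$$T=G/e=(1^{m+1},3,1^m,2,1^{m+1},2),$$
$$T'=G/e'=(1^{m+1},2,1^{m+1},3,1^m,2)$$
satisfy $W_T=W_{T'}$. The two sequences are neither equal nor reverses of each other, so $T\not\cong T'$. Finally, $T=A\langle L\rangle B$ with $A=(1^{m+1},3,1)$ and $B=(2,1^{m+1},2)$, both of weight $m+5=L+6$. ∎

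These pairs are instances of the equalities between ribbon Schur functions found by Billera, Thomas and van Willigenburg [2]. The same construction with $m=0$ gives the five-vertex example in [11].

## 6. Comments and open questions

(a) Proposition 5.1 shows that an argument valid for all weighted trees cannot handle central threads much shorter than $n/3$. Going further will require an essential use of the fact that all weights are 1.

**Question 6.1.** *Is there a constant $c<1/3$ such that every ordinary tree $A\langle L\rangle B$ on $n$ vertices with $|A|=|B|$ and $L\ge cn$ is determined?*

(b) The proof of Theorem 1.2 uses the weights only in the claim that $|C|\le m$. We do not know whether the theorem holds for weighted trees with ends of unequal weight.

(c) Proposition 3.2 holds for $L=0$, so it applies to any edge of any tree. The product $N_AN_B$ always determines the tree, by the factorization argument in Theorem 4.2. Question 1.1 is therefore equivalent to asking whether $\sigma$ can identify two such products that come from nonisomorphic ordinary trees.

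## References

1. J. Aliste-Prieto, A. de Mier and J. Zamora, On the smallest trees with the same restricted $U$-polynomial and the rooted $U$-polynomial, arXiv:2002.08186.
2. L. Billera, H. Thomas and S. van Willigenburg, Decomposable compositions, symmetric quasisymmetric functions and equality of ribbon Schur functions, *Adv. Math.* **204** (2006), 204–240.
3. S. Cho and S. van Willigenburg, Chromatic bases for symmetric functions, *Electron. J. Combin.* **23** (2016), P1.15.
4. L. Crew, A note on distinguishing trees with the chromatic symmetric function, arXiv:2106.04417.
5. L. Crew and S. Spirkl, A deletion–contraction relation for the chromatic symmetric function, *European J. Combin.* **89** (2020), 103143.
6. D. Gebhard and B. Sagan, A chromatic symmetric function in noncommuting variables, *J. Algebraic Combin.* **13** (2001), 227–255.
7. M. Gonzalez, R. Orellana and M. Tomba, The chromatic symmetric function in the star-basis, arXiv:2404.06002.
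8. F. Harary and A. Schwenk, The number of caterpillars, *Discrete Math.* **6** (1973), 359–365.
9. S. Heil and C. Ji, On an algorithm for comparing the chromatic symmetric functions of trees, *Australas. J. Combin.* **75** (2019), 210–222.
10. T. Hikita, A proof of the Stanley–Stembridge conjecture, arXiv:2410.12758.
11. M. Loebl and J.-S. Sereni, Isomorphism of weighted trees and Stanley's isomorphism conjecture for caterpillars, *Ann. Inst. Henri Poincaré D* **6** (2019), 357–384.
12. N. Loehr and G. Warrington, A rooted variant of Stanley's chromatic symmetric function, arXiv:2206.05392.
13. J. Martin, M. Morin and J. Wagner, On distinguishing trees by their chromatic symmetric functions, *J. Combin. Theory Ser. A* **115** (2008), 237–253.
14. S. Noble and D. Welsh, A weighted graph polynomial from chromatic invariants of knots, *Ann. Inst. Fourier* **49** (1999), 1057–1087.
15. R. Otter, The number of trees, *Ann. of Math.* **49** (1948), 583–599.
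16. R. Stanley, A symmetric function generalization of the chromatic polynomial of a graph, *Adv. Math.* **111** (1995), 166–194.
17. Y. Wang, X. Yu and X.-D. Zhang, A class of trees determined by their chromatic symmetric functions, arXiv:2308.03980.
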